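\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bv}{\mathbf v}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\tE}{\widetilde E}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\nx}[2]{\|#1\|_{X^{#2}}}
\newcommand{\nk}[1]{\|#1\|_{\mathcal K}}

\begin{document}
\title[Sharp long-range scattering for Dirac equations]{Long-range scattering for 2D Dirac--Hartree equations: the sharp range of data and modified wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

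\begin{abstract}
We study the massive Dirac equation in the plane with a Coulomb Hartree nonlinearity. Lee and Yang proved modified scattering for small data with $1500$ derivatives and the weight $\bra x^2$. We show that modified scattering holds for all small data in $H^s\cap\bra x^{-\gamma}L^2$ if and only if $1/s+1/\gamma<2$. The counterexamples, which cover the endpoint, are solitary waves travelling almost at the speed of light. The positive part follows from a theory without smallness assumptions in $\bra x^{-\sigma}H^\sigma$, $\frac12<\sigma<1$. There we characterize scattering solutions by an inequality at a single time and attain every final state by a unique solution. We also prove that the modified wave operators are homeomorphisms between open sets, with no loss of regularity or decay.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Dirac--Hartree equation with unit mass,
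\begin{equation}\label{DH}
(-i\p_t+H_0)\psi=\lambda V_\psi\psi\quad\text{in }\R\times\R^2,\qquad V_\psi:=|x|^{-1}*|\psi|^2 .
\end{equation}
Here $\psi$ takes values in $\C^2$, $\lambda\in\R\setminus\{0\}$, $H_0=\alpha^1D_1+\alpha^2D_2+\beta$, $D=-i\nabla$, and
\[
\alpha^1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\alpha^2=\begin{bmatrix}0&i\\-i&0\end{bmatrix},\qquad
\beta=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
The charge $\|\psi(t)\|_{L^2}^2$ is conserved, but the energy is indefinite. The potential of a dispersing solution has size $1/t$, so its asymptotics contain a logarithmic phase. We determine how much regularity and decay this behavior requires, and we describe the set of all solutions that exhibit it.

\subsection{Previous Results}
(1) \emph{Relativistic equations.} The closest work is that of Lee and Yang \cite{LY}. They assume that
\begin{equation}\label{LYdata}
\|\psi_0\|_{H^n}+\|\bra x^2\psi_0\|_{L^2}+\|\bra\xi^k\widehat{\psi_0}\|_{L^\infty}\ll1,\qquad n\ge1500,\quad k=n/100 .
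\end{equation}
Using space-time resonances, they obtain global existence for \eqref{DH}, the decay $t^{-1}$ in $L^\infty$, and modified scattering in the last norm of \eqref{LYdata}. The three-dimensional problem was treated in \cite{Cl,CKLY}, and the scalar semi-relativistic equation in \cite{Pu,KLY}. For small solutions of the Maxwell--Dirac system in three dimensions, see \cite{FST,HIS}.

(2) \emph{Schr\"odinger equations.} For the Coulomb Hartree equation, Hayashi, Naumkin and Ozawa \cite{HNO} reached every weight of order greater than $\frac12$. Pausader and Xie \cite{PX} removed their Sobolev assumption in $\R^3$, and noted that rescaled ground states exclude weights of order less than $\frac12$. Modified wave operators without loss are due to Nakanishi \cite{Na}; see also \cite{GV}.

(3) \emph{Solitary waves.} Small standing waves of the Dirac--Maxwell system were constructed in \cite{CS}, and travelling boson stars in \cite{FJL}. For half-wave equations, waves with speed close to $1$ are known to obstruct small data scattering \cite{KLR,BGLV}. Our counterexample follows this idea.

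\subsection{Setup and Main Theorems}
Let $U(t)=e^{-itH_0}$ and $\Pi_\pm=\frac12(1\pm\bra D^{-1}H_0)$. We call $f(t)=U(-t)\psi(t)$ the \emph{profile} of $\psi$. Set
\[
H^{s,\gamma}=\{f:\bra x^\gamma f\in H^s(\R^2;\C^2)\},\qquad X^\sigma=H^{\sigma,\sigma}.
\]
The velocity operator is $\bv=DH_0^{-1}$, so that $F(\bv)=\sum_\pm F(\pm D/\bra D)\Pi_\pm$. For $g\in L^2$, let $\nu_g$ be the measure on $\R^2$ given by $\int F\,d\nu_g=\bra{g,F(\bv)g}$. Define
\[
W_g(y)=(|\cdot|^{-1}*\nu_g)(y)=\frac1{(2\pi)^2}\sum_\pm\int\frac{|\widehat{\Pi_\pm g}(\xi)|^2}{|y\mp\xi/\bra\xi|}\,d\xi,
\qquad S(\tau)g=e^{i\lambda\tau W_g(\bv)}g .
\]
Since $\nu_{S(\tau)g}=\nu_g$, the maps $S(\tau)$ form a group. We will see that they preserve $X^\sigma$ for $\frac12<\sigma<1$. A solution $\psi\in C([T,\infty);X^\sigma)$ is said to \emph{scatter to} $g\in X^\sigma$ if
\begin{equation}\label{scat}
\lim_{t\to\infty}\nx{U(-t)\psi(t)-S(\log t)g}{\sigma}=0 .
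\end{equation}
The final state $g$ is unique, because \eqref{scat} determines first $\nu_g=\lim\nu_{f(t)}$ and then $g$.

\begin{thm}\label{main}
Let $\frac12<\sigma<1$. There are $C,q,c>0$, depending only on $\sigma$ and $\lambda$, with the following properties.
\begin{enumerate}
\item[(i)] A maximal $X^\sigma$ solution of \eqref{DH} is global forward in time and scatters if and only if, at some time $T$ of its existence,
\begin{equation}\label{crit}
T\ge C\big(1+\nx{U(-T)\psi(T)}\sigma\big)^{q}.
\end{equation}
In that case, as $t\to\infty$,
\[
\|\psi(t)-U(t)S(\log t)g\|_{L^2}+\|tV_\psi(t,t\,\cdot)-W_g\|_{L^\infty}=O(t^{-c}).
\]
\item[(ii)] Every $g\in X^\sigma$, of any size, is the final state of exactly one maximal solution.
\item[(iii)] The data $\psi_0\in X^\sigma$ whose solution exists on $[0,\infty)$ and scatters form an open set $\mathcal S_+\ni0$. The map $\psi_0\mapsto g$ is a homeomorphism of $\mathcal S_+$ onto an open neighborhood of $0$ in $X^\sigma$. In particular, all small data in $X^\sigma$ scatter.
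\end{enumerate}
\end{thm}

The condition $\sigma>\frac12$ cannot be relaxed, for either sign of $\lambda$.

\begin{thm}\label{soliton}
Let $s,\gamma>0$ and $1/s+1/\gamma\ge2$. For every $\ve>0$, equation \eqref{DH} has a solution $e^{-i\omega t}\phi(x_1-vt,x_2)$, with $\phi\ne0$ a Schwartz function, such that $\|\phi\|_{H^s}+\|\bra x^\gamma\phi\|_{L^2}\le\ve$. This solution does not satisfy \eqref{scat} even in $L^2$, for any $g\in L^2$. The choice $s=\gamma=1$ gives such solutions with arbitrarily small data in $X^{1/2}$.
\end{thm}

Since $H^s\cap H^{0,\gamma}\subset X^{\sigma_*}$ for $1/\sigma_*=1/s+1/\gamma$, the two theorems give the whole range.

\begin{cor}\label{iff}
Let $s,\gamma>0$. All sufficiently small data in $H^s\cap H^{0,\gamma}$ produce global solutions satisfying \eqref{scat} in $L^2$ if and only if $1/s+1/\gamma<2$.
\end{cor}

For the weight $\bra x^2$ of \eqref{LYdata}, the exact condition is therefore $s>\frac23$. Pointwise decay requires more, already for the free flow.

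\begin{thm}\label{pointwise}
Let $1<\gamma\le2$ and $2\le k<s(1-1/\gamma)$. If $\ve=\|\psi_0\|_{H^s}+\|\bra x^\gamma\psi_0\|_{L^2}$ is sufficiently small, then $\|\psi(t)\|_{L^\infty}\les\ve\bra t^{-1}$ and, for some $c>0$,
\[
\big\|\bra\xi^k\mathcal F\{\psi(t)-U(t)S(\log t)g\}\big\|_{L^\infty}\les\ve t^{-c},\qquad t\ge1 .
\]
\end{thm}

\begin{rem}
(1) For $\gamma=2$, Theorem \ref{pointwise} allows $s>4$ and $k<s/2$, and it contains the theorem of \cite{LY}. Indeed, the phase used there is $\lambda\int_0^tW_{f(\tau)}(\pm\xi/\bra\xi)\chi(\tau^{-2/n}\xi)\bra\tau^{-1}d\tau$, with $\chi$ a cutoff. By \eqref{limit} below, for $|\xi|\le t^{2/n}$ it differs from ours by a function of $\xi$ plus $O(t^{-c})$. The region $|\xi|>t^{2/n}$ is handled by taking a larger $k$.

(2) The symmetry $\psi\mapsto\overline{\psi(-t,-x_1,x_2)}$ gives the same results as $t\to-\infty$. Hence the modified scattering operator is a homeomorphism between neighborhoods of $0$ in $X^\sigma$.

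(3) The set $\mathcal S_+$ contains data of every charge. By Lemma \ref{forward}, time translation and (i), it contains $U(T)f_0$ whenever $T\ge C(1+\nx{f_0}\sigma)^q$.
\end{rem}

\subsection{Idea of Proof}
The space $X^1$ is the common domain of the generators of translations and Lorentz boosts. Equation \eqref{DH} is not Lorentz invariant. Nevertheless, by the continuity equation, commuting the vector fields of \cite{Kl,Ba} with the Coulomb potential produces only terms of the size of that potential. The Cauchy--Schwarz inequality then bounds the linearized flow, much as for the Galilean field in \cite{PX}.

To remove smallness, we split the kernel at distance $rt$. The near part is $O(r^\delta/t)$ by a Morrey bound for the density. The far part sees only smooth averages of the velocity distribution, and these are almost conserved. Fractional spaces are reached by nonlinear interpolation in the spirit of Tartar \cite{Ta}. On each dyadic time interval we compare $\psi$ with the solution issued from its optimal regularization. This costs a factor $1+o(1)$, and the product of these factors is bounded. That is why no regularity is lost.

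A solitary wave with frequency $N$ and transverse width $R$ is thin in the direction of motion. In the plane, the Coulomb energy of a thin set carries a factor $\log N$. A charge $(NR\log N)^{-1}$ then suffices for binding, and this logarithm makes the endpoint fail.

\subsection{Future Directions}
We do not treat the spaces $H^{s,1/2}$ with $s>\frac12$, or logarithmic refinements of $X^{1/2}$. We also leave open whether all small solutions are global when $1/s+1/\gamma\ge2$.

\subsection*{Organization of the paper}
Section 2 contains linear and trilinear estimates. Section 3 derives Theorem \ref{main} from two propositions, which are proved in Sections 4 and 5. Theorems \ref{soliton} and \ref{pointwise} are proved in Sections 6 and 7.

\subsection*{Notations}
$\bullet$ $\|\cdot\|$ and $\bra{\cdot,\cdot}$ are the norm and inner product of $L^2$, the latter antilinear in the first entry. Also $\bra x=(1+|x|^2)^{1/2}$ and $\widehat f(\xi)=\mathcal Ff(\xi)=\int e^{-ix\cdot\xi}f\,dx$.

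\noindent$\bullet$ $\chi$ is a smooth function with $1_{B(0,1)}\le\chi\le1_{B(0,2)}$. Sums over $K$ are dyadic, with $K\ge1$.

\noindent$\bullet$ After rescaling $\psi$ we assume $\lambda=\pm1$. Given $\sigma$, we fix
\[
\tfrac12<\sigma_0<\sigma_1<\sigma,\quad 0<\delta<\tfrac15(\sigma_0-\tfrac12),\quad\theta=\tfrac{\delta^2}{200},\quad
\kappa_0=\min(\tfrac\delta{18},\tfrac{1-\sigma}4),\quad\kappa=\tfrac{\kappa_0\delta}4 .
\]
Implicit constants may depend on these numbers.

\section{Preliminaries}
\subsection{Solution space}
We use the standard fact that complex interpolation of the spaces $H^{s,\gamma}$ interpolates both indices linearly. In particular, the spaces $X^a$ form a Hilbert scale on every bounded range of $a$. Fourier multipliers with all derivatives bounded act on each $H^{s,\gamma}$. Let
\[
J_j(t)=\tfrac12(x_jH_0+H_0x_j)-tD_j=x_jH_0-tD_j-\tfrac i2\alpha^j .
\]
Since $i[H_0,J_j(0)]=D_j$, we have $J_j(t)=U(t)J_j(0)U(-t)$. For scalar $F(x)$,
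\begin{equation}\label{comm}
i[J_j(t),F]=x_j\,\alpha\cdot\nabla F-t\p_jF .
\end{equation}
As $\|H_0x_jf\|=\|x_jf\|_{H^1}$, we may take the norm of $X^1$ to be
\[
\nx f1^2=\|f\|^2+\|\nabla f\|^2+\sum_j\|J_j(0)f\|^2=\|\mathcal Lf\|^2 .
\]
Here $\mathcal L\ge1$ is self-adjoint with compact resolvent. We put $\nx fa=\|\mathcal L^af\|$ for $0\le a\le1$. For real $K\ge1$ define
\[
E_K(f)=\min_{h\in X^1}\big(\|f-h\|^2+K^{-2}\nx h1^2\big)^{1/2}=\|\mathcal L(K^2+\mathcal L^2)^{-1/2}f\| ,
\]
and $\tE_K(f)=E_K(f)+K^{-\sigma-\kappa}$. The minimizer $h=K^2(K^2+\mathcal L^2)^{-1}f$ satisfies
\begin{equation}\label{dual}
E_K(h)\le E_K(f),\qquad|\bra{f-h,z}|\le E_K(f)E_K(z)\quad(z\in L^2).
\end{equation}
For $0<a<1$ and $K_0\ge1$, the spectral theorem gives $E_K(f)\le K^{-a}\nx fa$ and
\begin{equation}\label{sum}
\nx fa^2\sim\sum_KK^{2a}E_K(f)^2\les K_0^{2a}\|f\|^2+\sum_{K\ge K_0}K^{2a}E_K(f)^2 .
\end{equation}
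A bounded subset of $L^2$ is precompact in $X^a$ if the last sum tends to $0$ uniformly on it as $K_0\to\infty$.

\subsection{Trilinear estimates}
The norm $\nk u=\|V_u\|_{L^\infty}^{1/2}$ is translation invariant, and $\nk u\les\|u\|_{H^{1/2}}$ by Hardy's inequality.

\begin{lemma}\label{tri}
For an even kernel $\Psi\ge0$ and each $i\in\{1,2,3\}$,
\begin{equation}\label{tri1}
\big\|(\Psi*(|u_1||u_2|))u_3\big\|\le\|u_i\|\prod_{j\ne i}\big\|\Psi*|u_j|^2\big\|_{L^\infty}^{1/2}.
\end{equation}
Moreover, for $s>0$,
\begin{equation}\label{tame}
\big\|(|x|^{-1}*(u_1^\dagger u_2))u_3\big\|_{H^s}\les\sum_i\|u_i\|_{H^s}\prod_{j\ne i}\nk{u_j}.
\end{equation}
\end{lemma}
\begin{proof}
The square of the left side of \eqref{tri1} is at most $\int(\Psi*|u_1|^2)(\Psi*|u_2|^2)|u_3|^2$. This settles $i=3$. For $i=1,2$ use in addition $\int(\Psi*|u_i|^2)|u_3|^2=\int|u_i|^2(\Psi*|u_3|^2)$.

For \eqref{tame}, replace every $u_j$ by $\chi(D/N)u_j$ and telescope over dyadic $N$. The increment at $N$ has frequencies $O(N)$. By \eqref{tri1}, its $L^2$ norm is $\les\sum_i\|(\chi(D/N)-\chi(2D/N))u_i\|\prod_{j\ne i}\nk{u_j}$. Summation gives \eqref{tame}, since $s>0$.
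\end{proof}

The weight $\bra x^a$ can be placed on $u_3$ in \eqref{tame}. Hence the contraction principle gives local well-posedness in $X^a$ for $a\ge\frac12$, with continuous dependence. Regularity and decay persist while the $H^{1/2}$ norm is bounded. Energy identities may therefore be checked on Schwartz solutions.

\subsection{Linear estimates}
We recall the Klein--Gordon decay estimate (see \cite{MNO})
\begin{equation}\label{disp}
\|e^{\pm it\bra D}f\|_{L^\infty}\les t^{-1}\|f\|_{B^2_{1,1}}\les t^{-1}\|f\|_{H^{a,b}},\qquad a>2,\ b>1,\ t\ge1 .
\end{equation}
Let $\mu_{t,u}$ be the image of the measure $|u|^2dx$ under $x\mapsto x/t$.

\begin{lemma}\label{lin}
Let $t\ge1$ and $u=U(t)f$. For $y,\zeta\in\R^2$ and $r>0$,
\begin{gather}
\|(e^{i\zeta\cdot x/t}-e^{i\zeta\cdot\bv})u\|\les\bra\zeta^2t^{-1/2}\nx f{1/2},\label{plane}\\
\mu_{t,u}(B(y,r))+\nu_f(B(y,r))\les r^{1+2\delta}\nx f{\sigma_0}^2 .\label{morrey}
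\end{gather}
\end{lemma}
\begin{proof}
With $\eta=\zeta/t$ we have $U(-t)e^{i\eta\cdot x}U(t)=e^{itH_0(D)}e^{-itH_0(D-\eta)}e^{i\eta\cdot x}$. The symbols $\Pi_\pm(\xi)$ are Lipschitz, and $\bra\xi$ has bounded Hessian. So the Fourier multiplier here equals $e^{i\zeta\cdot\bv}+O(|\eta|+t|\eta|^2)$. Since $|e^{i\eta\cdot x}-1|\les|\eta|^{1/2}|x|^{1/2}$, we get \eqref{plane}.

For \eqref{morrey} we may assume $r\le\frac12$. Choose a unit vector $e\perp y$, and let $F(x)$ be $e\cdot x$ truncated to $[-rt,rt]$. By \eqref{comm}, $-i[e\cdot J(t),F]\ge\frac t2\,1_{\{|e\cdot x|<rt\}}$. This strip contains $B(ty,tr)$, and $e\cdot J(t)$ is symmetric. Therefore
\[
\mu_{t,u}(B(y,r))\le4r\|u\|\,\|e\cdot J(t)u\|\les r\|f\|\nx f1 .
\]
By \eqref{disp}, the left side is also $\les r^2\nx f3^2$. Decompose $f=\sum f_K$ in the Hilbert scale, so that $\nx{f_K}a\les K^{a-\sigma_0}\nx f{\sigma_0}$ for $0\le a\le3$. Then
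\[
\mu_{t,u}(B(y,r))^{1/2}\les\sum_K\min\big((rK)^{1/2},rK^3\big)K^{-\sigma_0}\nx f{\sigma_0}.
\]
The minimum is at most $r^{1/2+\delta}K^{1/2+5\delta}$, which gives the bound for $\mu_{t,u}$. By \eqref{plane}, $\mu_{t,U(t)f}\to\nu_f$ weakly as $t\to\infty$, so the bound passes to $\nu_f$.
\end{proof}

For finite signed measures put
\[
[\mu]=\sup_{y,\,r>0}r^{-1-\delta}\Big|\int\chi\Big(\frac{\cdot-y}r\Big)d\mu\Big|,\qquad
d(\mu,\mu')=\sup_\zeta\bra\zeta^{-2}|\widehat\mu(\zeta)-\widehat{\mu'}(\zeta)| .
\]
Then $M_t(u)=(\|u\|^2+[\mu_{t,u}])^{1/2}$ is a norm in $u$. We split the Coulomb kernel as
\[
|x|^{-1}=\Psi_r+\Phi_r,\qquad\Phi_r=(|x|^2+r^2)^{-1/2}.
\]
Here $0\le\Psi_r\le\min(|x|^{-1},r^2|x|^{-3})$ and $\widehat{\Phi_r}=2\pi|\zeta|^{-1}e^{-r|\zeta|}$. Thus, for positive measures and $0<r\le1$,
\begin{equation}\label{split}
\|\Psi_r*\mu\|_{L^\infty}\les r^\delta[\mu],\qquad\|\Phi_r*(\mu-\mu')\|_{L^\infty}\les r^{-3}d(\mu,\mu').
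\end{equation}
By rescaling and by \eqref{morrey}, for $t\ge1$,
\begin{gather}
\|\Psi_{rt}*|u|^2\|_{L^\infty}\les t^{-1}r^\delta M_t(u)^2,\qquad\nk u^2\les t^{-1}M_t(u)^2,\label{near}\\
M_t(U(t)f)^2+[\nu_f]+\|W_f\|_{L^\infty}\les\nx f{\sigma_0}^2 .\label{Mbound}
\end{gather}
It also follows from \eqref{split} that if $g_n\to g$ in $L^2$ with $[\nu_{g_n}]$ bounded, then $W_{g_n}\to W_g$ uniformly and $S(\tau)g_n\to S(\tau)g$ in $L^2$.

\section{Proof of Theorem \ref{main}}
In the next two propositions, $\psi\in C(I;X^\sigma)$ is a solution with profile $f$ on an interval $I\subset[1,\infty)$.

\begin{prop}[Weighted energy estimate]\label{energy}
There is $C_0$ with the following property. Let $I=[t_1,t_2]$ and $A,K\ge1$ satisfy $\min(K,t_1)^{2\kappa}\ge C_0A^5$ and $\log(t_2/t_1)\le K^\kappa$. Suppose that, on $I$,
\[
M_t(\psi(t))\le A,\qquad\nx{f(t)}{\sigma_0}\le t^\theta,\qquad E_L(f(t))\le L^{-\sigma_1}\ \text{ for all }L\ge K .
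\]
Then $\tE_K(f(t))\les\tE_K(f(t'))$ for all $t,t'\in I$.
\end{prop}

\begin{prop}\label{asym}
Suppose that $\nx{f(t)}{\sigma_0}\le bt^\theta$ on $I$, where $b\le1$. For all $t,t'\in I$,
\begin{equation}\label{frozen}
M_t(\psi(t))^2+[\nu_{f(t)}]\les1+\|f(t')\|^2+[\nu_{f(t')}] .
\end{equation}
If $t\le t'$, then
\begin{gather}
\|W_{f(t)}-W_{f(t')}\|_{L^\infty}+\|tV_\psi(t,t\,\cdot)-W_{f(t)}\|_{L^\infty}\les t^{-8\theta},\label{Wconv}\\
\|f(t)-S(\log(t/t'))f(t')\|\les bt^{-7\theta}.\label{fconv}
\end{gather}
If $I$ is unbounded, there is $g\in L^2$ with $[\nu_g]\le\sup_I[\nu_{f(t)}]<\infty$ such that
\begin{equation}\label{limit}
\|W_{f(t)}-W_g\|_{L^\infty}\les t^{-8\theta},\qquad\|f(t)-S(\log t)g\|\les bt^{-7\theta}.
\end{equation}
\end{prop}

We combine the propositions in a bootstrap argument.

\begin{lemma}\label{forward}
There are $q_0,q_1$ such that the following holds for $A\ge1$ and $\nx{f_0}\sigma\le A$, with $K_*(\tau)=(2A\bra\tau)^{q_0}$. If $T\ge(2A)^{q_1}$, the solution with $f(T)=f_0$ exists on $[T,\infty)$ and satisfies $\nx{f(t)}\sigma\le t^\theta$. With $\tau=\log(t/T)$,
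\begin{equation}\label{tails}
\nx{f(t)}\sigma\les AK_*(\tau),\qquad\tE_K(f(t))\les\tE_K(f_0)\quad\text{for }K\ge K_*(\tau).
\end{equation}
The bounds \eqref{tails} also hold with $S(\tau)f_0$ in place of $f(t)$, for every $\tau\in\R$.
\end{lemma}
\begin{proof}
We choose $q_0$ large and then $q_1$ large. The function $\sup_{K\ge K_*(\tau)}K^{\sigma_1}E_K(f(t))$ is continuous in $t$, and is at most $\frac12$ at $t=T$. Suppose that it is at most $1$ on $[T,T']$. By \eqref{sum} and charge conservation, $\nx{f(t)}{\sigma_0}\le CAK_*(\tau)\le t^\theta$ there. Then \eqref{frozen} with $t'=T$ gives $M_t(\psi)\les A$.

Since $K_*$ is increasing for $\tau\ge0$, Proposition \ref{energy} applies on $[T,t]$ for each $K\ge K_*(\tau)$. It yields the second bound in \eqref{tails}. In particular $E_K(f(t))\le CAK^{-\sigma}\le\frac12K^{-\sigma_1}$, which closes the bootstrap. The bounds in $X^\sigma$ follow from \eqref{sum}, and they imply global existence.

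Now fix $\tau\ge0$ and let $T\to\infty$. By \eqref{Wconv} and \eqref{fconv}, $f(e^\tau T)\to S(\tau)f_0$ in $L^2$, so \eqref{tails} passes to the limit. For $\tau<0$ use the equation with $-\lambda$.
\end{proof}

\subsection{Proof of (i)}
If $\psi$ scatters, Lemma \ref{forward} bounds $\nx{f(t)}\sigma$ by a power of $\log t$. So \eqref{crit} holds for large $T$.

Conversely, for suitable $C$ and $q$, \eqref{crit} allows us to apply Lemma \ref{forward} with $A=1+\nx{f(T)}\sigma$. Proposition \ref{asym} gives $g\in L^2$ and the stated rates. By \eqref{limit},
\begin{equation}\label{gapprox}
\|g-S(-\log t)f(t)\|\les t^{-6\theta}.
\end{equation}
Given a large $K$, take $t=K^{1/\theta}$. Apply \eqref{tails} to $f(t)$, and then to $S(-\log t)f(t)$. Both thresholds $K_*$ are bounded by a power of $\log K$. Hence, for $K\ge K_0(A,T)$,
\begin{equation}\label{gtail}
\tE_K(g)\les\tE_K(S(-\log t)f(t))\les\tE_K(f(t))\les\tE_K(f(T)).
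\end{equation}
Thus $g\in X^\sigma$. Finally, for large $t$, we use \eqref{sum} with $K_0=t^\theta$, \eqref{limit} and \eqref{tails} to get
\begin{equation}\label{strong}
\nx{f(t)-S(\log t)g}\sigma^2\les t^{-12\theta}+\sum_{K\ge t^\theta}K^{2\sigma}\big(\tE_K(f(T))^2+\tE_K(g)^2\big)\longrightarrow0 .
\end{equation}

\subsection{Proof of (ii)}
Let $\nx g\sigma\le A$ with $A\ge1$, and let $T$ be large depending only on $A$. For $T'>T$, solve \eqref{DH} backward from $f(T')=S(\log T')g$. We claim that the solution exists on $[T,T']$ and that
\begin{equation}\label{back}
\|f(t)-S(\log t)g\|\les t^{-7\theta},\qquad\tE_K(f(t))\les\tE_K(g)\quad\text{for }K\ge t^{\theta/2}.
\end{equation}

By Lemma \ref{forward}, $\sup_{K\ge t^{\theta/2}}K^{\sigma_1}E_K(f(t))\le\frac12$ at $t=T'$. Suppose that this quantity is at most $1$ on $[t_0,T']$, where $t_0\ge T$. Then $\nx{f(t)}{\sigma_0}\le CAt^{\theta/2}\le t^\theta$. Since $\nu_{f(T')}=\nu_g$, Proposition \ref{asym} with $t'=T'$ gives $M_t(\psi)\les A$ and the first bound in \eqref{back}.

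For $K\ge t^{\theta/2}$ put $t_K=\min(T',K^{2/\theta})\ge t$. For either value of the minimum, $f(t_K)=S(\log t_K)g+O_{L^2}(K^{-14})$. Proposition \ref{energy} on $[t,t_K]$ and Lemma \ref{forward} give
\[
\tE_K(f(t))\les\tE_K(f(t_K))\les\tE_K(g)\les AK^{-\sigma}.
\]
This closes the bootstrap, bounds the $X^\sigma$ norm, and proves the claim.

By \eqref{back}, the values $f(T)$ are precompact in $X^\sigma$ as $T'\to\infty$. A limit point gives a solution on $[T,\infty)$ satisfying \eqref{back}. It scatters to $g$, as in \eqref{strong}.

For uniqueness, take two solutions that scatter to $g$. For large $t$ both satisfy the hypothesis of Proposition \ref{asym}. Their norms $M_t$ are therefore bounded, and their $L^2$ distance $n(t)$ is $O(t^{-7\theta})$. Their velocity distributions have the same limit. Let $\bar n=\sup_{t\ge T_1}t^\theta n(t)$. We integrate from infinity the two estimates of Lemma \ref{diff} below. First \eqref{dprime} gives $d(t)\le C_1t^{-\theta-\delta/3}\bar n$, and then \eqref{nprime} gives
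\[
\bar n\le C_2\big(r^\delta+r^{-3}T_1^{-\delta/3}\big)\bar n .
\]
The constants are independent of $r$ and of large $T_1$. Taking $r$ small and then $T_1$ large, we get $\bar n=0$.

\subsection{Proof of (iii)}
The zero solution scatters. A scattering solution satisfies \eqref{crit} strictly at some time $T$, so $\mathcal S_+$ is open by continuous dependence. For a convergent sequence of data in $\mathcal S_+$, we may eventually use the same $A$ and $T$. The limit in \eqref{gapprox} is then uniform, so the final states converge in $L^2$. By \eqref{gtail} they converge in $X^\sigma$. The map is injective by (ii).

Let $g_n\to g$ in $X^\sigma$. The corresponding solutions satisfy \eqref{back} with a common $T$, so their profiles at $T$ are precompact. Every limit point gives a solution that satisfies \eqref{back} for $g$, and hence scatters to $g$. By uniqueness, $g\mapsto f(T)$ is continuous. Continuous dependence on $[0,T]$ now shows that the image of $\mathcal S_+$ is open and that the inverse map is continuous. \qed

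\section{Weighted energy estimates: Proof of Proposition \ref{energy}}
Write $P=i\p_t-H_0$, so that \eqref{DH} reads $(P+\lambda V_\psi)\psi=0$. For real $V$ we have $\big|\frac d{dt}\|w\|\big|\le\|(P+\lambda V)w\|$.

\subsection{Differences of solutions}
\begin{lemma}\label{diff}
Let $\psi,u$ be $X^{\sigma_0}$ solutions with profiles $f,h$. Put $n=\|\psi-u\|$, $d=d(\nu_f,\nu_h)$, $M=M_t(\psi)+M_t(u)$ and $G=\nx f{\sigma_0}+\nx h{\sigma_0}$. For $t\ge1$ and $0<r\le1$,
\begin{gather}
|n'|\les t^{-1}\big(M^2r^\delta n+Mr^{-3}(d+t^{-1/2}Gn)\big),\label{nprime}\\
\big|\p_t\big(\widehat{\nu_f}(\zeta)-\widehat{\nu_h}(\zeta)\big)\big|\les\bra\zeta\,t^{-1-\delta/3}M^3n .\label{dprime}
\end{gather}
\end{lemma}
\begin{proof}
We have $|n'|\le\|(V_\psi-V_u)u\|$. By \eqref{tri1} and \eqref{near}, the kernel $\Psi_{rt}$ contributes $O(t^{-1}M^2r^\delta n)$. By \eqref{split}, the kernel $\Phi_{rt}$ contributes $O(t^{-1}Mr^{-3}d(\mu_{t,\psi},\mu_{t,u}))$. The operator $T_\zeta=e^{i\zeta\cdot x/t}-e^{i\zeta\cdot\bv}$ has adjoint $T_{-\zeta}$. So \eqref{plane} gives
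\[
|\bra{\psi,T_\zeta\psi}-\bra{u,T_\zeta u}|\le n(\|T_\zeta\psi\|+\|T_{-\zeta}u\|)\les\bra\zeta^2t^{-1/2}Gn .
\]
Hence $d(\mu_{t,\psi},\mu_{t,u})\les d+t^{-1/2}Gn$, and \eqref{nprime} follows.

Let $O=e^{-i\zeta\cdot\bv}$. Then $\p_t\widehat{\nu_f}(\zeta)=i\lambda\bra{\psi,[O,V_\psi]\psi}$. Split the kernel with $r=t^{-1/3}$. The near part is $i\lambda(\bra{\psi,OF_\psi}-\bra{F_\psi,O\psi})$, where $F_\psi=(\Psi_{rt}*|\psi|^2)\psi$. By \eqref{tri1} and \eqref{near},
\[
\|F_\psi\|+\|F_u\|\les t^{-1-\delta/3}M^3,\qquad\|F_\psi-F_u\|\les t^{-1-\delta/3}M^2n .
\]
For the far part, the symbol of $O$ has Lipschitz constant $\les\bra\zeta$. Thus $\|[O,e^{i\eta\cdot x}]\|_{L^2\to L^2}\les\bra\zeta|\eta|$, and for any $\rho\in L^1$,
\[
\|[O,\Phi_{rt}*\rho]\|_{L^2\to L^2}\les\bra\zeta(rt)^{-2}\|\rho\|_{L^1}=\bra\zeta t^{-4/3}\|\rho\|_{L^1}.
\]
Subtracting the expressions for $\psi$ and $u$ gives \eqref{dprime}.
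\end{proof}

\subsection{The estimate in $X^1$}
Let $Z_j=x_j\p_t+t\p_j$ and $\Gamma_j=Z_j-\frac12\alpha^j$. The anticommutation relations give
\begin{equation}\label{Gamma}
P\Gamma_j=(\Gamma_j+\alpha^j)P,\qquad i\Gamma_j=J_j(t)+x_jP .
\end{equation}
Let $u$ be a solution, and write $V=V_u$, $\rho=|u|^2$ and $\rho^l=u^\dagger\alpha^lu$. Then
\begin{equation}\label{Gammaeq}
(P+\lambda V)\Gamma_ju=-\lambda(Z_jV+\alpha^jV)u,\qquad(P+\lambda V)\p_ju=-\lambda(\p_jV)u .
\end{equation}
For a kernel $\Omega(x)$ and a function $F(t,x)$,
\begin{equation}\label{Zconv}
Z_j(\Omega*F)=\Omega*Z_jF+\p_t\big((x_j\Omega)*F\big).
\end{equation}
Since $\p_t\rho+\sum_l\p_l\rho^l=0$, it follows that
\begin{equation}\label{ZV}
Z_jV=|x|^{-1}*Z_j\rho-\sum_l\p_l\Big(\frac{x_j}{|x|}\Big)*\rho^l=|x|^{-1}*Z_j\rho+O(V).
\end{equation}

\begin{lemma}\label{X1}
Let $u$ be an $X^1$ solution with profile $h$ on an interval $I\subset[T,2T]$, $T\ge1$. Suppose $M_t(u)\le A$ on $I$, where $A\ge1$. For $t,t'\in I$ and $0<r\le1$,
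\[
\big|\nx{h(t)}1-\nx{h(t')}1\big|\les A^5\Big((r^\delta+r^{-2}T^{-1})\sup_I\nx h1+r^{-2}\Big).
\]
\end{lemma}
\begin{proof}
Let $e_1^2=\|u\|^2+\|\nabla u\|^2+\sum\|\Gamma_ju\|^2$. From $i[H_0,x_j]=\alpha^j$ we get $\|xu\|\les\nx h1+t\|u\|$. So \eqref{Gamma} and \eqref{near} give
\begin{equation}\label{e1}
\big|e_1-\nx h1\big|\le\|xVu\|\les A^2\big(A+T^{-1}\nx h1\big).
\end{equation}
We estimate $e_1'$ by \eqref{Gammaeq} and \eqref{ZV}. The terms $O(V)u$ have norm $O(A^3/t)$. Let $Z$ be $Z_j$ or $\p_j$. Since $|Z\rho|\le2|u||Zu|$, \eqref{tri1} and \eqref{near} give $\|(\Psi_{rt}*Z\rho)u\|\les t^{-1}A^2r^\delta e_1$. For the far part write $Z_j\rho=t\p_j\rho-\sum_l\p_l(x_j\rho^l)+\rho^j$ and move the derivatives onto the kernel. For both kinds of $Z$ we obtain
\[
\|\Phi_{rt}*Z\rho\|_{L^\infty}\les(rt)^{-2}\int(t+|x|)\rho\,dx\les t^{-1}r^{-2}A\big(A+T^{-1}\nx h1\big).
\]
Thus $|e_1'|\les t^{-1}A^2\big(r^\delta e_1+r^{-2}(A+T^{-1}\nx h1)\big)$. Integrate and use \eqref{e1}.
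\end{proof}

\subsection{Proof of Proposition \ref{energy}}
Let $T\in I$, $I'=I\cap[T,2T]$ and $\Lambda=\min(K,T)$. It suffices to prove that
\begin{equation}\label{step}
E_K(f(t))\le(1+\Lambda^{-2\kappa})E_K(f(t_0))+K^{-\sigma-2\kappa},\qquad t,t_0\in I'.
\end{equation}
Indeed, $I$ is covered by $O(K^\kappa)$ such intervals with $T=2^jt_1$. The product of the corresponding factors $1+K^{-2\kappa}+(2^jt_1)^{-2\kappa}$ is bounded.

Put $E=E_K(f(t_0))\le K^{-\sigma_1}$. Let $u$ be the solution whose profile $h(t_0)$ is the minimizer defining $E$. For a compact interval $I''$ with $t_0\in I''\subset I'$ on which $u$ exists, set
\[
Y^2=\sup_{I''}\|f-h\|^2+K^{-2}\sup_{I''}\nx h1^2 .
\]
Then $Y=E$ when $I''=\{t_0\}$. Suppose that $Y\le3K^{-\sigma_1}$. For $L\le K$ we have $E_L(f-h)\le3K^{-\sigma_1}$. For $L\ge K$ we have
\[
E_L(f-h)\le L^{-\sigma_1}+L^{-1}\nx h1\le4L^{-\sigma_1}.
\]
Hence $\nx{f-h}{\sigma_0}\les1$. In the notation of Lemma \ref{diff}, this gives $M\les A$ and $G\les T^\theta$.

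The operator $e^{i\zeta\cdot\bv}$ is unitary on $L^2$ and has norm $O(\bra\zeta)$ on $X^1$. So $E_K(e^{i\zeta\cdot\bv}z)\les\bra\zeta E_K(z)$, and \eqref{dual} gives the quadratic bound $d(t_0)\les E^2\le K^{-1/2}Y$. By \eqref{dprime},
\[
d(t)\les(K^{-1/2}+A^3T^{-\delta/3})Y\quad\text{on }I''.
\]
Take $r=\Lambda^{-\kappa_0}$. Then $r^\delta=\Lambda^{-4\kappa}$, $r^{-3}\Lambda^{-\delta/3}\le\Lambda^{-4\kappa}$ and $K^{-1}r^{-2}\le K^{-\sigma-4\kappa}$. Integrating \eqref{nprime}, and using Lemma \ref{X1} and the triangle inequality in $\R^2$, we find
\[
Y\le E+CA^5\big(\Lambda^{-4\kappa}Y+K^{-\sigma-4\kappa}\big).
\]
For large $C_0$ this implies $Y\le(1+\Lambda^{-2\kappa})E+K^{-\sigma-2\kappa}\le2K^{-\sigma_1}$. By continuity, $u$ exists on $I'$ and this bound holds with $I''=I'$. Since $E_K(f(t))\le Y$, we obtain \eqref{step}. \qed

\section{Modified scattering: Proof of Proposition \ref{asym}}
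Let $t\le t'\le2t$ in $I$, and let $\mu$ be either $\mu_{t,\psi(t)}$ or $\nu_{f(t')}$. By \eqref{plane} in the first case, and by \eqref{dprime} with $u=0$ in the second,
\[
d(\mu,\nu_{f(t)})\les t^{2\theta-1/2}+t^{4\theta-\delta/3}\les t^{-\delta/4}.
\]
Take $r=t^{-\delta/20}$, so that $r^\delta=t^{-10\theta}$. In the definition of $[\,\cdot\,]$, use \eqref{morrey} at scales below $r$ and the distance $d$ at scales above $r$. Together with \eqref{split}, this gives
\[
[\mu-\nu_{f(t)}]+\big\||\cdot|^{-1}*(\mu-\nu_{f(t)})\big\|_{L^\infty}\les t^{2\theta}r^\delta+r^{-4}t^{-\delta/4}\les t^{-8\theta}.
\]
Dyadic summation removes the restriction $t'\le2t$. This proves \eqref{frozen} and \eqref{Wconv}.

Next write $W_{f(t)}=\Psi_r*\nu_{f(t)}+\Phi_r*\nu_{f(t)}$. Estimate the first term in $L^\infty$, and apply \eqref{plane} to the Fourier integral of the second. We get
\[
\big\|\big(W_{f(t)}(x/t)-W_{f(t)}(\bv)\big)\psi(t)\big\|\les t^{2\theta}(r^\delta+r^{-3}t^{-1/2})\,bt^\theta\les bt^{-7\theta}.
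\]
Since $\p_tf=i\lambda U(-t)V_\psi\psi$, it follows from \eqref{Wconv} that
\[
\big\|\p_t\big(e^{-i\lambda(\log t)W(\bv)}f(t)\big)\big\|\les bt^{-1-7\theta}\qquad\text{for }W=W_{f(t')},\ t\le t'.
\]
Integration gives \eqref{fconv}. If $I$ is unbounded, the same bound holds for the uniform limit $W=\lim W_{f(t')}$. Then $e^{-i\lambda(\log t)W(\bv)}f(t)$ converges in $L^2$ to some $g$, at the rate $bt^{-7\theta}$. Its velocity distribution is $\nu_{f(t)}$, and $[\nu_{f(t)}]$ is bounded. The observation after \eqref{Mbound} shows that $W=W_g$, and \eqref{limit} follows. \qed

\section{Solitary waves: Proof of Theorem \ref{soliton}}
We use a dual variational problem in the spirit of \cite{CE}, concentration-compactness \cite{Li}, and the Combes--Thomas argument \cite{CT}. All estimates must be uniform as the speed tends to $1$.

The map $\psi\mapsto\alpha^1\overline\psi$ changes the sign of $\lambda$, so let $\lambda=1$. After increasing $s$ and $\gamma$, we may assume $1/s+1/\gamma=2$. For large $N$ put
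\[
R=N^{2s-1},\qquad v=\sqrt{1-N^{-2}},\qquad\mu_N=\frac1{NR^2},\qquad\omega=\frac1N-\mu_N .
\]
Then $N^{2s}=R^{2\gamma}=NR$. Constants in this section do not depend on $N$. We must solve
\begin{equation}\label{ell}
\cD\phi=V_\phi\phi,\qquad\cD=H_0-vD_1-\omega=p_+\Pi_+-p_-\Pi_-,
\end{equation}
where $p_\pm=\bra\xi\mp(v\xi_1+\omega)$.

\subsection{The linear operator and the Coulomb energy}
With $\zeta=(\xi_1/N-v\omega N,\xi_2)$, a computation gives
\[
p_+p_-=|\zeta|^2+1-(\omega N)^2\sim|\zeta|^2+R^{-2},\qquad p_++p_-=2\bra\xi\les N\bra\zeta .
\]
Consequently
\begin{equation}\label{plower}
p_\pm\gtrsim\frac{|\zeta|^2+R^{-2}}{N\bra\zeta}\gtrsim\mu_N\bra{R\zeta}.
\end{equation}
Let $\mathcal E$ be $H^{1/2}$ with the norm $\||\cD|^{1/2}\varphi\|$, and let $\mathcal E'$ be its dual.

We have $|\nabla\log(p_+p_-)|\les R$. The larger of $p_\pm$ is at least $1$, and $|\nabla p_\pm|\le2$. Hence $|\nabla\log p_\pm|\les R$ for both signs. Also $(p_+p_-)^{-1/2}\les R$. These bounds control the diagonal and off-diagonal entries of the matrix $|\cD|^{-1/2}(\p_{\xi_j}\cD)|\cD|^{-1/2}$, which is therefore $O(R)$. Since $\cD(\xi)$ is affine in $\xi$, a Neumann series gives, for some $c_0>0$,
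\begin{equation}\label{resolvent}
\|\cD(D+\eta)^{-1}-\cD^{-1}\|_{\mathcal E'\to\mathcal E}\les R|\eta|,\qquad\eta\in\C^2,\quad R|\eta|\le c_0 .
\end{equation}

Let $Q(\varphi)=\int V_\varphi|\varphi|^2\les\|\varphi\|_{L^{8/3}}^4$. The Coulomb kernel is positive and positive definite. So $Q(1_E\varphi)$ is superadditive over disjoint sets $E$, and
\begin{equation}\label{CS}
\int V_\phi|\varphi|^2\le Q(\phi)^{1/2}Q(\varphi)^{1/2},\qquad\int_{B(z,L)}|\varphi|^2\le(2L)^{1/2}Q(\varphi)^{1/2}.
\end{equation}
Define
\begin{gather*}
\mathcal C=\{h\in L^{8/5}:|\bra{h,\varphi}|\le Q(\varphi)^{1/4}\text{ for all }\varphi\in L^{8/3}\},\\
F(h)=\bra{h,\cD^{-1}h},\qquad m=\sup_{\mathcal C}F .
\end{gather*}
The set $\mathcal C$ is bounded, closed and convex. It is invariant under translations and under multiplication by functions of modulus at most $1$. By \eqref{CS}, it contains $V_\phi\phi$ whenever $\phi\in L^{8/3}$ and $Q(\phi)=1$.

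\begin{lemma}\label{size}
Let $m_0=\mu_N^{-1}(R^{-1}\log N)^{1/2}$. Then $Q(\varphi)^{1/2}\les m_0\|\varphi\|_{\mathcal E}^2$. Moreover $\|h\|_{\mathcal E'}^2\les m_0$ on $\mathcal C$, and $m\sim m_0$.
\end{lemma}
\begin{proof}
Normalize $\int\bra{R\zeta}|\widehat\varphi|^2=1$, and let $\ell=N^{-2}R^{-1}$. The part $|x|>R$ of the kernel contributes $O(R^{-1})$ to $Q(\varphi)$. The part $|x|<\ell$ contributes $\les\ell\|\varphi\|_{L^4}^4\les\ell\|\varphi\|_{H^{1/2}}^4\les R^{-1}$. The rest is bounded by $2(|x_2|+\ell)^{-1}1_{\{|x_2|\le R\}}$. By the Young and Sobolev inequalities in $x_2$, it contributes
\[
\les\log N\,\|\varphi\|_{L^4_{x_2}L^2_{x_1}}^4\les\log N\,\||D_2|^{1/4}\varphi\|^4\les R^{-1}\log N .
\]
With \eqref{plower}, this proves the first bound. By duality we get the second bound and $m\les m_0$.

Let $\mathcal B$ be any translate of $[0,R/N]\times[0,R]$. On $\mathcal B$ we have $|x|^{-1}*1_{\mathcal B}\sim(R/N)\log N$. The first inequality in \eqref{CS}, with $|\phi|=1_{\mathcal B}$, then gives
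\[
\int_{\mathcal B}|\varphi|^2\les(R/\log N)^{1/2}Q(\varphi)^{1/2}.
\]
Let $\widehat h$ be the multiple of $\chi(R\zeta)\Pi_+(\xi)(1,0)^T$ with $\|h\|=1$. On its support $\xi_1\sim N$ and $p_+\sim\mu_N$, so $F(h)\sim\mu_N^{-1}$. Integration by parts gives $|h|\les|\mathcal B|^{-1/2}(1+N|x_1|/R+|x_2|/R)^{-3}$. Summing over a tiling by translates of $\mathcal B$, we find that $c(R^{-1}\log N)^{1/4}h\in\mathcal C$ for a small constant $c$. Hence $m\gtrsim m_0$.
\end{proof}

\subsection{Concentration and existence}
\begin{lemma}\label{conc}
If $\phi\in L^{8/3}$, $Q(\phi)=1$ and $A\ge2$, then
\[
a_A:=\sup_zQ(1_{B(z,A^2R)}\phi)^{1/2}\ge m^{-1}F(V_\phi\phi)-CA^{-1/2}.
\]
\end{lemma}
\begin{proof}
Put $h=V_\phi\phi$. For real $\eta$ we have $|F(e^{i\eta\cdot x}h)-F(h)|\les mR|\eta|$. This follows from \eqref{resolvent} if $R|\eta|\le c_0$, and otherwise from the bound $|F|\les m$ on $\mathcal C$. Let $\chi_z$ be the $L^2$-normalized multiple of $\chi(2(x-z)/(AR))$. By Plancherel's theorem in $z$,
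\begin{equation}\label{IMS}
\int F(\chi_zh)\,dz=\frac1{(2\pi)^2}\int F(e^{i\eta\cdot x}h)|\widehat{\chi_0}(\eta)|^2d\eta=F(h)+O(m/A).
\end{equation}
By the second inequality in \eqref{CS} on dyadic annuli, the part of $\phi$ outside $B(z,A^2R)$ creates a potential $O(A^{-1}R^{-1/2})$ on $B(z,AR)$. Using \eqref{CS} again,
\begin{align*}
|\bra{\chi_zh,\varphi}|^2&\le\int\chi_z^2V_\phi|\phi|^2\int_{B(z,AR)}V_\phi|\varphi|^2\\
&\le(a_A+CA^{-1/2})\,Q(\varphi)^{1/2}\int\chi_z^2V_\phi|\phi|^2 .
\end{align*}
Therefore $F(\chi_zh)\le m(a_A+CA^{-1/2})\int\chi_z^2V_\phi|\phi|^2$. Integrate in $z$ and use \eqref{IMS}.
\end{proof}

Fix $N$, and let $\mathcal C_n$ consist of the elements of $\mathcal C$ that vanish outside $B(0,n)$. This set is compact in $H^{-1/2}$, so $F$ attains its maximum $m_n$ on it at some $h_n$. Truncation shows that $m_n\to m$. Take $n$ so large that $m_n>0$.

Let $\varphi_n=1_{B(0,n)}\cD^{-1}h_n$. As $\mathcal C_n$ is convex, the first variation shows that $h_n$ maximizes $\operatorname{Re}\bra{\cdot,\varphi_n}$ on $\mathcal C_n$. That maximum equals $Q(\varphi_n)^{1/4}$, since it is attained at $V_{\phi_n}\phi_n$ with $\phi_n=Q(\varphi_n)^{-1/4}\varphi_n$. Thus $Q(\varphi_n)^{1/4}=m_n$, and the nonnegative function $Q^{1/4}-\operatorname{Re}\bra{h_n,\cdot}$ vanishes at $\varphi_n$. Differentiating there gives $h_n=V_{\phi_n}\phi_n$.

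Apply Lemma \ref{conc} to $\phi_n$. Two discs that each carry more than half of $Q(\phi_n)$ must intersect. So, after translations, $\limsup_nQ(1_{\{|x|>L\}}\phi_n)\to0$ as $L\to\infty$. By \eqref{CS}, for any set $E$,
\[
|\bra{1_Eh_n,\varphi}|\le Q(1_E\phi_n)^{1/4}Q(\varphi)^{1/4}.
\]
Hence the tails of $h_n$ are small in $H^{-1/2}$, and a subsequence converges there to some $h\in\mathcal C$ with $F(h)=m$. The same variational argument on $\mathcal C$ gives
\[
h=V_\phi\phi,\qquad\phi=m^{-1}\cD^{-1}h,\qquad Q(\phi)=1 .
\]
In particular $\mu_N\|\phi\|^2\les\|\phi\|_{\mathcal E}^2\les m^{-1}$.

\subsection{Decay and regularity}
By Lemma \ref{conc}, after a translation, $Q(1_{\{|x|>A^2R\}}\phi)\les A^{-1/2}$. Let $w=m^{-1}V_\phi1_{\{|x|>2A^2R\}}$. Splitting the density $|\phi|^2$ at radius $A^2R$, we obtain from \eqref{CS} and Lemma \ref{size} that
\[
\int w|\varphi|^2\les\frac{A^{-1/4}}mQ(\varphi)^{1/2}+\frac{\|\phi\|^2\|\varphi\|^2}{mA^2R}
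\les\Big(A^{-1/4}+\frac1{A^2\log N}\Big)\|\varphi\|_{\mathcal E}^2 .
\]
Fix a large $A$, independent of $N$. Then $w:\mathcal E\to\mathcal E'$ has small norm, and
\[
\phi=m^{-1}\sum_{j\ge0}(\cD^{-1}w)^j\cD^{-1}\big(1_{\{|x|\le2A^2R\}}h\big).
\]
Let $a\in\R^2$ with $R|a|\le c_0$. By \eqref{resolvent} and a shift of contour, conjugation by $e^{a\cdot x}$ replaces $\cD^{-1}$ by $\cD(D+ia)^{-1}$, which is uniformly bounded from $\mathcal E'$ to $\mathcal E$. The function $e^{a\cdot x}1_{\{|x|\le2A^2R\}}h$ lies in a fixed multiple of $\mathcal C$. Hence $\|e^{a\cdot x}\phi\|_{\mathcal E}\les m^{-1/2}$.

The function $\phi_*=m^{-1/2}\phi$ solves \eqref{ell}. Put $\ve_N^2=(\mu_Nm^2)^{-1}\sim(NR\log N)^{-1}$. We have shown that
\[
\int\bra{R\zeta}|\widehat{\phi_*}|^2\les\ve_N^2,\qquad\|\bra x^\gamma\phi_*\|\les R^\gamma\ve_N\sim(\log N)^{-1/2}.
\]
By \eqref{tame} and ellipticity, $\phi_*$ lies in every $H^j$. Since it decays exponentially in $L^2$, it is a Schwartz function.

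Let $b=\frac12\min(1,2s-1)$. The bound $|x|^{-1}\le|x_1|^{-b}|x_2|^{b-1}$ and the one-dimensional Hardy inequality in each variable give
\[
\nk{\phi_*}^2\les\int|\xi_1|^b|\xi_2|^{1-b}|\widehat{\phi_*}|^2\les N^b\ve_N^2=o(N^{-1}).
\]
For $|\xi|\ge2N$ we have $|\zeta|\ge1$, so $p_\pm\gtrsim N^{-1}$. By \eqref{ell} and \eqref{tame},
\[
\|\phi_*\|_{H^s}\les N^s\ve_N+N\nk{\phi_*}^2\|\phi_*\|_{H^s}.
\]
Thus $\|\phi_*\|_{H^s}\les N^s\ve_N\sim(\log N)^{-1/2}$. Both norms tend to $0$ as $N\to\infty$.

Finally, the profile of this solution is $f(t)=e^{it\cD}\phi_*$. For small $t_0>0$, the quantity $\|f(t+t_0)-f(t)\|$ is positive and independent of $t$. If \eqref{scat} held in $L^2$, it would tend to $0$ by dominated convergence. \qed

\section{Pointwise estimates: Proof of Theorem \ref{pointwise}}
The assumptions give $s>4$ and $\sigma_*=(1/s+1/\gamma)^{-1}\in(1,2)$. We use the previous results with $\sigma=\frac34$. The local theory covers $0\le t\le1$, so let $t\ge1$.

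Fix a small $\ve_1>0$. If $\ve$ is small enough, every solution $u$ with data of size $O(\ve)$ in $H^s\cap H^{0,\gamma}$ satisfies
\begin{equation}\label{smallV}
\nk{u(t)}^2\le\ve_1/t .
\end{equation}
Indeed, let $h$ be its profile. Lemma \ref{forward} and \eqref{Wconv} give $t\nk{u(t)}^2\les\nx{h(T)}\sigma^2+T^{-8\theta}$ for $t\ge T$. We choose $T$ large and then $\ve$ small, and use the local theory on $[0,T]$.

Below, $\cR$ denotes any quantity bounded by $C(\ve_1)\,\ve\,t^{C\ve_1}$, where the constant in the exponent is independent of $\ve_1$. We write $Z^{\le j}u$ for the collection of derivatives of $u$ by at most $j$ of the fields $\p_1,\p_2,Z_1,Z_2$. By \eqref{smallV}, Lemma \ref{tri}, \eqref{Gamma}--\eqref{ZV} and Gronwall's inequality,
\begin{equation}\label{low}
\|u\|_{H^s}+\|Z^{\le1}u\|+\nx h1\le\cR,\qquad\|\psi(t)-u(t)\|\les t^{C\ve_1}\|\psi_0-u(0)\| .
\end{equation}

\begin{lemma}\label{X2}
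If in addition $u(0)$ is a Schwartz function, then $\nx{h(t)}2\les t^{C\ve_1}\nx{u(0)}2+\cR$.
\end{lemma}
\begin{proof}
Let $V=V_u$, let $\Gamma,\Gamma'$ range over $1,\p_1,\p_2,\Gamma_1,\Gamma_2$, and put $e_2=\sum\|\Gamma'\Gamma u\|\sim\|Z^{\le2}u\|$.

We first compare $e_2$ with $\nx h2$. Apply $xe^{\mp it\bra D}=e^{\mp it\bra D}(x\pm tD/\bra D)$ to $\Pi_\pm h$. With \eqref{near} and \eqref{Mbound}, this gives $\nk{xu}\les t^{1/2}\nx h1$. Hence $\|xV\|_{L^\infty}\le\|u\|^2+\nk u\nk{xu}\le\cR$. By \eqref{Gammaeq}, \eqref{ZV} and \eqref{tri1},
\[
\|xP\Gamma u\|\les\big(\|xV\|_{L^\infty}+\nk u\nk{xu}\big)\|Z^{\le1}u\|\le\cR .
\]
So, by \eqref{Gamma}, $e_2$ and $\sum\nx{U(-t)\Gamma u}1$ are comparable up to an error $\cR$.

Next, $J_ju=i\Gamma_ju+\lambda x_jVu$. By \eqref{comm},
\[
\nx{U(-t)(x_jVu)}1\les\cR+\|\nabla V\|_{L^3}\|(t+|x|)^2u\|_{L^6}.
\]
Interpolating \eqref{disp} with unitarity shows that $e^{\pm it\bra D}:H^{7/4,3/4}\to L^6$ has norm $O(t^{-2/3})$. Also $X^1\cap H^4\subset H^{7/4,3/4}$. Using the Riesz transforms and the commutation formula above, we get
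\[
\|\nabla V\|_{L^3}\les\|u\|_{L^6}^2\le t^{-4/3}\cR,\qquad\|(t+|x|)^2u\|_{L^6}\les t^{4/3}\cR+\nx h2 .
\]
The resulting term $t^{-4/3}\cR\nx h2$ can be absorbed for small $\ve$. Since $\nx h2\sim\nx h1+\nx{\nabla h}1+\sum\nx{J_j(0)h}1$, we conclude that $e_2$ and $\nx h2$ are comparable up to an error $\cR$.

We now estimate $e_2$. The terms with $\Gamma=1$ or $\Gamma'=1$ are covered by \eqref{low}. Otherwise let $Z,Z'$ be the vector fields in $\Gamma,\Gamma'$. Commuting once more,
\[
(P+\lambda V)\Gamma'\Gamma u=-\lambda(Z'ZV)u+O(|Z^{\le1}V||Z^{\le1}u|).
\]
By \eqref{ZV}, $ZV$ is a sum of convolutions of $Z\rho$ and $\rho^l$ with kernels that are homogeneous of degree $-1$ and smooth off the origin. So \eqref{Zconv} gives
\[
Z'ZV=\p_tG+O\big(|x|^{-1}*(|u||Z^{\le2}u|+|Z^{\le1}u|^2)\big),
\]
where $G$ is scalar, $|G|\les\|u\|\|Z^{\le1}u\|$, and $|\nabla G|\les|x|^{-1}*(|u||Z^{\le1}u|)$.

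The term $\p_tG$ can be removed, because $(P+\lambda V)(Gu)=i(\p_tG+\alpha\cdot\nabla G)u$. Set $w=\Gamma'\Gamma u-i\lambda Gu$, and note that $\|Gu\|\le\cR$. By \eqref{tri1},
\[
\|(P+\lambda V)w\|\les\nk u^2e_2+\nk u\nk{Z^{\le1}u}\|Z^{\le1}u\| .
\]
Moreover $\nk{\Gamma u}\les t^{-1/2}\nx{U(-t)\Gamma u}{3/4}\les t^{-1/2}\cR^{1/4}(e_2+\cR)^{3/4}$. By Young's inequality, $\|(P+\lambda V)w\|\les t^{-1}(\ve_1e_2+\cR)$. Gronwall's inequality completes the proof.
\end{proof}

Let $u_K$ be the solution with data $\chi(x/K^{\sigma_*/\gamma})\chi(D/K^{\sigma_*/s})\psi_0$, and let $h_K$ be its profile. These data are $O(\ve)$ in $H^s\cap H^{0,\gamma}$. They satisfy $\|u_K(0)-\psi_0\|\les\ve K^{-\sigma_*}$ and $\nx{u_K(0)}2\les\ve K^{2-\sigma_*}$. By \eqref{low}, Lemma \ref{X2} and interpolation, $\nx{h_{2K}-h_K}{\sigma'}\le K^{\sigma'-\sigma_*}\cR$. Summing over $K$ gives $\nx{f(t)}{\sigma'}\le\cR$ for each $\sigma'<\sigma_*$.

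Now interpolate with the $H^s$ bound. Since $1+s(1-1/\sigma_*)=s(1-1/\gamma)>k$, we find $a>k$ and $b>1$ with
\begin{equation}\label{Hab}
\|f(t)\|_{H^{a,b}}\le\cR .
\end{equation}
For small $\ve_1$, Proposition \ref{asym} applies on $[1,\infty)$, and $\tilde f(t)=e^{-i\lambda(\log t)W_g(\bv)}f(t)$ satisfies $\|\tilde f(t)-g\|\les\ve t^{-7\theta}$.

The function $W_g$ is H\"older continuous, since the kernel splitting gives $|W_g(y)-W_g(y')|\les r^\delta+r^{-2}|y-y'|$. So \eqref{Hab} bounds a H\"older norm of $\bra\xi^a\mathcal F\tilde f(t)$ by $\cR$. Interpolating with the $L^2$ rate, we get
\[
\|\bra\xi^k\mathcal F(\tilde f(t)-\tilde f(t'))\|_{L^\infty}\le t^{-2c}\cR,\qquad t\le t'\le2t,
\]
where $c>0$ does not depend on $\ve_1$. For small $\ve_1$, dyadic summation proves the second assertion of the theorem. It also gives $\|\bra\xi^2\widehat f(t)\|_{L^\infty}\les\ve$.

For the decay estimate we use the stationary phase expansion of \cite[Section 7.2]{Ho}. For a Schwartz function $\varphi$, it writes $e^{\mp it\bra D}\varphi$ as a leading term, linear in $\varphi$, plus a remainder that is $O(t^{-2})$ uniformly in $x$. The leading term vanishes for $|x|\ge t$. For $|x|<t$ it has modulus $(2\pi t)^{-1}\bra\xi^2|\widehat\varphi(\xi)|$, where $\xi=\pm x/\sqrt{t^2-|x|^2}$.

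By the uniform boundedness principle, the remainder is $\les t^{-2}\nx\varphi j$ for some $j$. By \eqref{disp}, it is also $\les t^{-1}\|\varphi\|_{H^{a',b'}}$ for $2<a'<a$ and $1<b'<b$. Interpolation gives $c'>0$ such that
\[
\|\psi(t)\|_{L^\infty}\les t^{-1}\|\bra\xi^2\widehat f(t)\|_{L^\infty}+t^{-1-c'}\|f(t)\|_{H^{a,b}}\les\ve t^{-1},
\]
provided $\ve_1$ is small. Negative times follow by symmetry. \qed

\end{document}
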